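\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LP}{\textsf{LP}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Greedy Proof of the $O(\beta+\log r)$ Bound\\ for Partition Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Partition Set Cover problem, one seeks a cheapest collection of sets that covers a prescribed number of elements from each of $r$ color classes. Inamdar and Varadarajan gave a randomized $O(\beta+\log r)$ approximation, where $\beta$ is the factor lost in rounding the Set Cover \LP\ on projections of the set system. We give a short, self-contained proof of their theorem. One counting inequality reduces the rounding step to the textbook analysis of greedy Set Cover, with the color classes in the role of the elements. The proof uses no probability, no results on submodular functions and no \LP\ solver, and the resulting reduction to Set Cover is deterministic.
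\end{abstract}

\section{Introduction}

An instance of Set Cover is a set system $(X,\R)$, where $|X|=n$ and $\R=\{S_1,\dots,S_m\}$, together with weights $w_i\ge 0$. The task is to cover $X$ by sets of least total weight. For a vector $x\in\mathbb{R}^m$ and an element $e$, write $w\cdot x=\sum_i w_ix_i$ and $x(e)=\sum_{i:\,e\in S_i}x_i$. If only the elements of some $Y\subseteq X$ have to be covered, we speak of the \emph{projection} of the system on $Y$. Its usual relaxation is the following.

\begin{mdframed}[backgroundcolor=gray!9]
(Set Cover \LP\ for $Y$)
\[
\text{minimize } w\cdot x\quad\text{subject to}\quad x(e)\ge 1\ \ \forall e\in Y,\qquad x\in[0,1]^m .
\]
\end{mdframed}

A \emph{$\beta$-rounding algorithm} for $(X,\R)$ takes any $Y\subseteq X$ and any feasible solution $x$ of this \LP, and returns in polynomial time a cover of $Y$ of weight at most $\beta\,(w\cdot x)$. One can always achieve $\beta=O(\log n)$, and often much less. For instance, $\beta=f$ is possible if no element lies in more than $f$ sets, and $\beta=O(1)$ is possible for points and disks in the plane~\cite{CGKS}.

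\paragraph{Partition Set Cover Problem.}
Here the input also specifies \emph{color classes} $\C_1,\dots,\C_r\subseteq X$ and integers $1\le k_t\le|\C_t|$. A sub-collection of $\R$ is \emph{feasible} if, for every $t$, it covers at least $k_t$ elements of $\C_t$. We look for a feasible collection of least weight, and call this weight $\OPT$. Despite the name, the classes are allowed to overlap. The case $r=1$ is known as Partial Set Cover.

Bera, Gupta, Kumar and Roy~\cite{BGKR} introduced the problem for Vertex Cover. They gave an $O(\log r)$ approximation and showed that improving on this order is \textsf{NP}-hard. Inamdar and Varadarajan obtained an $O(\beta)$ approximation for Partial Set Cover~\cite{IV1}, and then an $O(\beta+\log r)$ approximation for every $r$~\cite[Theorem~1]{IV2}. The latter is the theorem we reprove. Their algorithm runs the ellipsoid method on a strengthened \LP, applies the $\beta$-rounding algorithm to the elements that are fractionally well covered, and finishes by randomized rounding. The main work is to show that one random round satisfies a given class with constant probability. This takes a variance bound and a delicate estimate of a conditional expectation.

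Chekuri, Quanrud and Zhang~\cite{CQZ} simplified and generalized that analysis; see also the joint journal version~\cite{CIQVZ}. Theirs is the simplest earlier proof we know. For general $r$ it keeps the randomized rounding, and analyzes it through continuous extensions of submodular functions and a concentration inequality for such functions. For $r=1$ they finish with the greedy algorithm instead. In other directions, Hong and Kao~\cite{HK} gave a deterministic primal-dual algorithm with the weaker ratio $O(f\log r)$, and Bajpai, Chekuri and Kulkarni~\cite{BCK} improved the ratio when $r$ is a fixed constant.

\subsection{The Natural \LP\ and Its Weakness}

The obvious relaxation requires $\sum_{e\in\C_t}\min\{1,x(e)\}\ge k_t$ for each class. It lets a small fraction of a large set do the work of the whole set. For example, take the single set $S_1=X$ with weight $1$, and the single class $\C_1=X$ with $k_1=1$. Then $x_1=1/n$ is feasible, although $\OPT=1$. The known remedy is to cap the contribution of each set at the requirement that remains to be met. This gives the knapsack cover inequalities of Carr, Fleischer, Leung and Phillips~\cite{CFLP}, which were brought to the present setting in~\cite{BGKR}. They are the only constraints we shall need.

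\subsection{Our Results and Techniques}

We show that one call to a $\beta$-rounding algorithm, plus deterministic polynomial time, gives a feasible solution of weight $O(\beta+\log r)\cdot\OPT$. This holds for arbitrary weights and overlapping classes, so it is the full theorem of~\cite{IV2}.

As in~\cite{IV1,IV2}, the $\beta$-rounding algorithm covers the \emph{heavy} elements of a fractional solution $x$, here those with $x(e)\ge1/2$. Suppose that a class then needs $k$ more elements. Its knapsack cover inequality says that $x$ supplies $k$ units of capped coverage on its light elements. Now add sets in any manner. As long as the class is unsatisfied, fewer than $k$ of its light elements have been covered, and each of them accounts for less than half a unit. So \emph{at least half of the supply remains until the class is satisfied} (Claim~\ref{clm:half}). Each class therefore behaves, up to constant factors, like one element of a Set Cover instance, and Chv\'atal's charging argument~\cite{Chvatal} applies to these $r$ ``elements''.

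The closest precedent is the greedy step of~\cite{CQZ} for $r=1$, which also exploits the slack that light elements provide. What we add is Claim~\ref{clm:half} and a greedy rule that uses it for all classes at once. Together they replace the whole probabilistic part of the earlier proofs.

To find $x$, we enforce only the inequalities that the rounding will use, as in~\cite{CFLP,BGKR,IV2}. The ellipsoid method would do this job, and multiplicative weights have been used for related \LP s~\cite{CFLP,CQ}. Since we can afford to lose a constant factor, a few lines of the classical relaxation method~\cite{Agmon,MS}, analyzed like the perceptron~\cite{Novikoff}, are enough.

\paragraph{Applications.}
Every guarantee obtained in~\cite{IV2} by substituting a value of $\beta$ follows in the same way, for example $O(\log r)$ for points and disks. For frequency at most $f$, the $O(f+\log r)$ approximation becomes deterministic. We do not treat the separate Facility Location result of~\cite{IV2}, or the refinement for sparse instances in~\cite{CQZ}.

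\paragraph{Organization.}
Section~\ref{sec:main} describes the algorithm and derives the theorem from two lemmas. These are proved in Sections~\ref{sec:greedy} and~\ref{sec:lp}. The proofs rely on none of the cited results.

\section{Strengthened \LP\ and Greedy Rounding}\label{sec:main}

We assume that $\R$ itself is feasible and, after scaling, that the weights are integers. For $Y\subseteq X$, let
\[
k_t(Y)=k_t-|\C_t\cap Y|\qquad\text{and}\qquad U(Y)=\{t: k_t(Y)>0\}.
\]
Thus $U(Y)$ lists the classes that are unsatisfied when the covered elements are those of $Y$. For $H\subseteq X$ and $t\in U(H)$, the \emph{knapsack cover inequality} is
\begin{equation}\label{eq:kc}
\sum_{i=1}^m a_{t,i}(H)\,x_i\ \ge\ 1,\qquad\text{where}\quad
a_{t,i}(H)=\min\Bigl\{1,\ \frac{|(S_i\cap\C_t)\setminus H|}{k_t(H)}\Bigr\}.
\end{equation}
The indicator vector of any feasible collection satisfies~\eqref{eq:kc}. Indeed, the collection covers at least $k_t(H)$ elements of $\C_t\setminus H$. So either one of its sets has coefficient $1$, or none of its coefficients is capped and they add up to at least $1$.

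For $x\ge0$, let $H(x)=\{e\in X: x(e)\ge 1/2\}$ be the set of heavy elements. Call $x$ \emph{good} if it satisfies~\eqref{eq:kc} for the single set $H=H(x)$ and every $t\in U(H)$.

Given a good $x$, we cover $H=H(x)$ with the $\beta$-rounding algorithm, and finish as follows.

\begin{mdframed}[backgroundcolor=gray!9]
(Greedy Rounding) Start with $Y=H$ and $\Sigma=\emptyset$. While $U(Y)\ne\emptyset$:
\begin{enumerate}
\item For each set $S_i$ and each $t\in U(Y)$, compute the \emph{gains}
\[
g_{t,i}=\min\Bigl\{1,\ \frac{|(S_i\cap\C_t)\setminus Y|}{k_t(H)}\Bigr\}
\qquad\text{and}\qquad g_i=\sum_{t\in U(Y)}g_{t,i}.
\]
\item Among the sets with $g_i>0$, choose one that minimizes $w_i/g_i$. Add it to $\Sigma$, and add its elements to $Y$.
\end{enumerate}
\end{mdframed}

Note that the denominator $k_t(H)$ stays fixed as $Y$ grows.

\begin{lemma}\label{lem:greedy}
If $x$ is good, then Greedy Rounding stops after at most $n$ steps, and the weight of $\Sigma$ is at most $4(1+\ln r)\,(w\cdot x)$.
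\end{lemma}

\begin{lemma}\label{lem:lp}
A good vector $x$ with $w\cdot x\le 6\,\OPT$ can be found in deterministic polynomial time.
\end{lemma}

\begin{theorem}\label{thm:main}
Suppose that $(X,\R)$ has a $\beta$-rounding algorithm. Then Partition Set Cover on $(X,\R)$ can be approximated in polynomial time within a factor of $12\beta+24(1+\ln r)=O(\beta+\log r)$. The algorithm makes one call to the $\beta$-rounding algorithm and is otherwise deterministic.
\end{theorem}

\begin{proof}
Take $x$ from Lemma~\ref{lem:lp} and let $H=H(x)$. The vector with coordinates $\min\{1,2x_i\}$ is feasible for the Set Cover \LP\ for $H$. Rounding it gives a cover $\A$ of $H$ of weight at most $2\beta\,(w\cdot x)$. Let $\Sigma$ be the output of Greedy Rounding. The collection $\A\cup\Sigma$ covers the final set $Y$, for which $U(Y)=\emptyset$, so it is feasible. By Lemma~\ref{lem:greedy}, its weight is at most $\bigl(2\beta+4(1+\ln r)\bigr)\cdot 6\,\OPT$.
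\end{proof}

If the $\beta$-rounding algorithm is randomized, then our algorithm succeeds whenever that one call does.

\subsection{Analyzing the Weight of \texorpdfstring{$\Sigma$}{Sigma}}\label{sec:greedy}

Fix a good vector $x$, and put $H=H(x)$ and $W=w\cdot x$.

\begin{claim}\label{clm:half}
In every step of Greedy Rounding, $\sum_i g_{t,i}\,x_i\ge 1/2$ for each $t\in U(Y)$.
\end{claim}

\begin{proof}
Let $k=k_t(H)$ and $D=\C_t\cap(Y\setminus H)$. Since class $t$ is still unsatisfied, $|D|<k$. Since $D$ is disjoint from $H$, each $e\in D$ has $x(e)<1/2$. Passing from $H$ to $Y$ removes exactly $|S_i\cap D|$ elements from $(S_i\cap\C_t)\setminus H$, so $g_{t,i}\ge a_{t,i}(H)-|S_i\cap D|/k$. Multiplying by $x_i$, summing over $i$ and using~\eqref{eq:kc}, we get
\[
\sum_i g_{t,i}\,x_i\ \ge\ 1-\frac1k\sum_{e\in D}x(e)\ \ge\ 1-\frac{|D|}{2k}\ \ge\ \frac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
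By Claim~\ref{clm:half}, each step has a set of positive gain to choose. Such a set enlarges $Y$, so there are at most $n$ steps.

Consider a step that chooses $S_i$, and let $p=w_i/g_i$. Every set $S_j$ has $w_j\ge p\,g_j$, so Claim~\ref{clm:half} gives
\[
W\ \ge\ p\sum_j g_j\,x_j\ \ge\ p\cdot\frac{|U(Y)|}{2},
\qquad\text{that is,}\qquad p\le\frac{2W}{|U(Y)|}.
\]
Pay for $S_i$ by charging $p\,g_{t,i}$ to each class $t\in U(Y)$. These charges add up to $w_i$.

The gains for which a class $t$ is charged add up to less than $2$ over the whole run. Indeed, the steps before the one that satisfies it add fewer than $k_t(H)$ elements of $\C_t$ to $Y$, so they contribute less than $1$. The step that satisfies it contributes at most $1$.

Finally, list the classes of $U(H)$ in the reverse of the order in which they become satisfied, breaking ties arbitrarily. Whenever the $\ell$-th class in the list is charged, the first $\ell$ classes all belong to $U(Y)$, so $p\le 2W/\ell$. This class therefore pays at most $4W/\ell$ in total. Hence the weight of $\Sigma$ is at most $\sum_{\ell=1}^r 4W/\ell\le 4(1+\ln r)\,W$.
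\end{proof}

\subsection{Finding a Good Vector}\label{sec:lp}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Let the integer $\Delta\ge0$ be a guess for $\OPT$. Fix $x_i=0$ for the sets with $w_i>\Delta$, and restrict all vectors to the remaining coordinates. Start with $x=0$. If $x$ is good and $w\cdot x\le 3\Delta$, return it. Otherwise choose a direction $v$ as follows.
\begin{itemize}
\item[(a)] If $w\cdot x>3\Delta$, let $v=-w/\Delta$. (This cannot occur when $\Delta=0$.)
\item[(b)] If not, then $x$ violates~\eqref{eq:kc} for $H=H(x)$ and some $t\in U(H)$. Let $v_i=a_{t,i}(H)$ for all $i$.
\end{itemize}
Replace $x$ by $x'=\max\{0,\,x+v/m\}$, taken coordinatewise, and repeat. Abandon the guess if it needs more than $4m^2$ updates.

We show that a guess $\Delta\ge\OPT$ is never abandoned. Let $y$ be twice the indicator vector of an optimal solution, all of whose sets have weight at most $\Delta$. In case~(a), we have $w\cdot y\le2\Delta$ and $w\cdot x>3\Delta$. In case~(b), we have $v\cdot y\ge2$, by the validity of~\eqref{eq:kc}, and $v\cdot x<1$. So in both cases $v\cdot(y-x)>1$. Also $\|v\|^2\le m$, because $|v_i|\le1$ for all $i$. Since $y\ge0$, raising a negative coordinate to $0$ cannot increase the distance to $y$. Therefore
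\[
\|x'-y\|^2\ \le\ \|x-y\|^2-\frac2m\,v\cdot(y-x)+\frac{\|v\|^2}{m^2}\ \le\ \|x-y\|^2-\frac1m .
\]
Initially $\|x-y\|^2\le4m$, so there are at most $4m^2$ updates.

Now try $\Delta=0,1,2,4,8,\dots$ until a vector is returned. This happens for some $\Delta\le2\,\OPT$, so the vector is good and has $w\cdot x\le6\,\OPT$. The number of guesses is polynomial in the input length. So is the bit length of $x$, since each coordinate stays in $[0,4m]$ and is an integer multiple of $1/(m\cdot n!\cdot\max\{1,\Delta\})$.
\end{proof}

\end{document}
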